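\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Identifying Private Information from Dynamic Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several Bayesian agents repeatedly choose between two actions while learning about a binary state. Their private signals are i.i.d.\ over time, given the state, and arbitrarily correlated across agents. Their tastes and initial information are random. A researcher knows only the distribution of choice sequences. We show that, under a tail condition met by finite and Gaussian signals, this distribution identifies the prior and the joint distribution of the agents' likelihood ratios in each state. Under mild further conditions it also identifies each agent's distribution of tastes. With any finite number of states and unknown utility, choices from a single menu identify an agent's experiment in monotone decision problems and in generic classification problems. We apply the results to discrimination and to testing for common information.
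\end{abstract}

\maketitle

\section{Introduction}

Decision makers often state a view on the same question many times as evidence accumulates. Analysts update recommendations, physicians revise diagnoses, and supervisors reassess whether a worker should be promoted. When two of them disagree, they may have different tastes, may have started with different information, or may be receiving different evidence. Can a researcher who sees only their choices tell these explanations apart? Can she measure how good each agent's information is, and how much of it is shared?
\medskip

\citet{DR} study these questions with one finite sequence of choices and a learning environment that may change freely over time. They show that common learning is characterized by the absence of \emph{cycles}: two agents cannot disagree in one direction in one period and in the opposite direction in another. They also establish the limits of such data. With unrestricted private signals every data set is rationalizable. Even with common signals, information is not identified, Bayesian updating is not testable, and preferences can only be ranked.
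\medskip

We show that all of these limits disappear when signals are stationary and the researcher knows the distribution of choice sequences across cases. She needs no observation of the state, no variation in menus or payoffs, and no functional form. Our main result (Theorem~\ref{thm:main}) describes exactly when two models are observationally equivalent. The prior is identified, and so is the entire joint distribution of the agents' likelihood ratios in each state. This holds even when tastes and initial information vary across cases in ways that the researcher does not see. These two sources of heterogeneity can in turn be separated (Corollary~\ref{cor:taste}).
\medskip

Behind this result is a theorem on random walks (Theorem~\ref{thm:walk}). Suppose that a walk in $\R^d$ with thin tails starts at an unknown random point, and that we record only which orthant it is in at each date. The law of this record determines both the step distribution and the starting distribution, up to the choice of units on each axis and an unavoidable rounding.
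\medskip

We then allow any finite number of states. Choice is now a nonlinear function of the log-likelihood ratios, and the function depends on an unknown utility. Nonetheless, the experiment is identified in two broad classes of decision problems (Theorem~\ref{thm:many}). We also determine which additive updating rules can be distinguished from Bayes' rule (Proposition~\ref{prop:bayes}), and show that cycles have probability zero if, and only if, the flow of information is common (Proposition~\ref{prop:cycles}).
\medskip

An example shows why repetition helps. An employer receives a good or bad report on a worker in each period, and recommends promotion when the probability of high ability exceeds a threshold. Table~\ref{tab} lists three accounts of a group of workers.

\begin{table}[h]
\caption{Three models and the recommendation rates that they generate.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
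 & Prior & $\P(\text{good}\mid\text{high})$ & $\P(\text{good}\mid\text{low})$ & Threshold & Period 1 & Period 2\\ \hline
A & $1/4$ & $3/4$ & $1/4$ & $2/5$ & $3/8$ & $12/64$\\ \hline
B & $1/2$ & $5/8$ & $1/8$ & $2/5$ & $3/8$ & $35/64$\\ \hline
C & $1/2$ & $5/8$ & $1/8$ & $4/5$ & $3/8$ & $13/64$\\ \hline
\end{tabular}
\end{table}

Models A and B differ in the employer's prior and information, whereas B and C differ in her tastes. The first period cannot separate them, but the second does. In general the unknowns are arbitrary distributions, while any finite horizon supplies only finitely many numbers. Our results say that some horizon always separates two models, unless they are equivalent for an obvious reason.

\subsection*{Related Literature}

Besides \citet{DR}, the testable implications of learning are studied by \citet{SY}, \citet{DL} and \citet{DELZ}. These papers ask whether \emph{some} information structure explains the data. We ask when only one does.
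\medskip

Decision theory obtains identification from rich variation in menus. \citet{Lu16} recovers an agent's information from random choice over all menus of acts, and \citet{FIS} and \citet{Duraj} treat dynamic choice. \citet{Lu19} uses variation in information to separate beliefs from state-dependent utility. We use one menu, and time replaces these sources of variation. Structural work on committees, such as \citet{IS}, assumes conditionally independent Gaussian signals. \citet{GS} leave information unrestricted and obtain partial identification of preferences. \citet{FNSS} identify the drift-diffusion model from choices and response times; there the evidence is assumed to be Brownian, whereas its distribution is our main unknown.
\medskip

In probability, the closest result we know is that of \citet{Kw}, who proves a conjecture of \citet{CD}: a one-dimensional walk $S_t$ that starts at zero and can move upwards is determined by the laws of $\max(S_t,0)$. He needs no tail condition, but observes magnitudes and knows the starting point. \citet{Larsen} and \citet{BGM} ask what return probabilities reveal about a lattice walk. Our proof uses the algebraic identity behind Spitzer's formula \citep{Wendel,Baxter}. Lemma~\ref{lem:formula} is a form of the product rule in free Baxter algebras \citep{Cartier}. We combine it with the exponential overshoot familiar from \citet{BR}.

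\section{The baseline model}\label{sec:model}

Agents $i=1,\dots,I$ consider a \emph{case} over periods $t=0,1,2,\dots$. The state of the case is $\omega^x$ with probability $p_0\in(0,1)$ and $\omega^y$ otherwise, and it does not change. We write $\P_x,\P_y$ and $\E_x,\E_y$ for probabilities and expectations given the state. In each period, agent $i$ chooses $x$ if her belief $p_{i,t}$ in $\omega^x$ exceeds a threshold $\overline u_i\in(0,1)$, and $y$ otherwise. This is expected utility maximization by an agent who wants to match the state. The vector of thresholds is drawn once per case, independently of the state and of all signals.
\medskip

Each agent sees only her own signals and updates by Bayes' rule. In period $0$ she receives an \emph{initial signal}, possibly uninformative, whose log-likelihood ratio in favor of $\omega^x$ is $L_i$. In each period $t\geq1$ she receives a \emph{flow signal} with log-likelihood ratio $X_{i,t}$. None of her signals rules out a state. Given the state, the profiles of flow signals are i.i.d.\ over time and independent of the initial signals. Dependence across agents is unrestricted. We write $X=(X_1,\dots,X_I)$ for a typical profile of flow log-likelihood ratios.

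With $\logit p=\log\frac{p}{1-p}$, agent $i$ chooses $x$ in period $t$ if, and only if,
\begin{equation}\label{eq:walk}
S_{i,t}:=\xi_i+X_{i,1}+\dots+X_{i,t}>0,\qquad\text{where }\ \xi_i:=\logit p_0+L_i-\logit\overline u_i .
\end{equation}
We call $\xi=(\xi_1,\dots,\xi_I)$ the \emph{initial position}. The law of $X_i$ under $\P_x$ has density $v\mapsto e^v$ with respect to its law under $\P_y$. In particular,
\begin{equation}\label{eq:norm}
\E_y e^{X_i}=\E_x e^{-X_i}=1 .
\end{equation}

A random variable $V$ is \emph{thin-tailed} if $\E e^{\lambda V}<\infty$ for all $\lambda\in\R$. We assume that, in each state, every $X_i$ is thin-tailed and not almost surely zero, and that $\E e^{\varepsilon|\xi|}<\infty$ for some $\varepsilon>0$. A \emph{model} is any specification with these properties. Its \emph{choice law} is the unconditional distribution of the sequence of action profiles.

\begin{definition}
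A feature of the model is \textbf{identified} if it is the same in any two models with the same choice law.
\end{definition}

\subsection{Discussion of the model}

\noindent{\sc Data:} The choice law is the limit of observed frequencies over many independent cases, each followed for a long time. This is much more data than \citet{DR} require. Section~\ref{sec:finite} considers finite samples.
\medskip

\noindent{\sc Stationarity:} The substantive assumptions are that the state is fixed within a case and that flow signals are i.i.d. Some restriction of this kind is needed. If the state were redrawn independently in each period, for instance, later choices would merely repeat the first-period problem of Table~\ref{tab}.
\medskip

\noindent{\sc Tails:} Finite signal sets, bounded likelihood ratios, Gaussian signals with a common variance and Poisson signals all give thin tails. The condition on $\xi$ allows normal or logistic taste shocks.
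\medskip

\noindent{\sc Heterogeneity:} Theorem~\ref{thm:main} does not use the formula for $\xi$ in \eqref{eq:walk}. It needs only that $\xi$ is independent of the flow signals given the state. It therefore also covers mistaken priors, and researchers who begin to observe a case late.

\section{Identification in the baseline model}\label{sec:main}

We start with a feature that cannot be identified.

\begin{example}
Suppose that every flow signal doubles or halves an agent's odds. Then all initial positions in $(0,\log 2]$ lead to the same choices after every sequence of signals.
\end{example}

To allow for this, let $G_i$ be the smallest closed subgroup of $\R$ that contains the support of $X_i$. It is either $\R$ or $h_i\Z$ for some $h_i>0$, and it is the same in both states. The \emph{rounded initial position} $\xi^*$ is defined by $\xi_i^*=\xi_i$ if $G_i=\R$ and $\xi_i^*=h_i\lceil \xi_i/h_i\rceil$ otherwise. Replacing $\xi$ by $\xi^*$ changes no choice. This turns out to be the only obstacle.

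\begin{theorem}\label{thm:main}
Two models have the same choice law if, and only if, they have the same prior and, in each state, the same joint distribution of $X$ and the same joint distribution of $\xi^*$.
\end{theorem}

The law of $X_i$ determines agent $i$'s flow experiment up to Blackwell equivalence. The joint law of $X$ contains every feature of the flow signals that can affect choices.
\medskip

We derive Theorem~\ref{thm:main} from a statement about random walks. A walk $(S_t)_{t\ge0}$ in $\R^d$ starts at a random point $\xi$ and adds i.i.d.\ copies of a step $X$, independent of $\xi$. It is \emph{regular} if each coordinate of $X$ is thin-tailed and takes both signs with positive probability, and $\E e^{\varepsilon|\xi|}<\infty$ for some $\varepsilon>0$. Its \emph{sign law} is the law of $(\mathbf 1\{S_{i,t}>0\})_{i\le d,\,t\geq0}$. We define $G_i$ and $\xi^*$ as above. Throughout, tildes mark the objects of a second walk or model.

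\begin{theorem}\label{thm:walk}
Two regular walks in $\R^d$ have the same sign law if, and only if, $\tilde X\eqd MX$ and $\tilde\xi^*\eqd M\xi^*$ for some diagonal matrix $M$ with positive diagonal entries.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(\Leftarrow)$. This is immediate from \eqref{eq:walk}.

$(\Rightarrow)$. By \eqref{eq:norm}, each $X_i$ takes both signs, and $\E_xX_i>0>\E_yX_i$ by Jensen's inequality. Almost surely, then, choices eventually match the state. So the choice law determines $p_0$ and the sign law of \eqref{eq:walk} in each state. By Theorem~\ref{thm:walk}, the two models agree in state $\omega^y$ up to scale factors $a_i>0$. The function $a\mapsto\E_ye^{aX_i}$ is strictly convex and, by \eqref{eq:norm} in both models, equals one at $0$, $1$ and $a_i$. Hence $a_i=1$. The same argument applies to $\E_xe^{-aX_i}$ in state $\omega^x$.
\end{proof}

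The ``if'' part of Theorem~\ref{thm:walk} is clear. We prove the converse first for one coordinate and then by induction on $d$. We may and do assume that all initial positions are already rounded.

\subsection{One agent}

A \emph{formula} is an expression built from variables by three operations: replacing $F$ by $F^+=\max(F,0)$, replacing $F$ by $\min(F,0)$, and adding two formulas that have no variable in common. Substituting independent copies of the step $X$ for the variables gives a \emph{derived variable} $Z$, which is thin-tailed. We write $\tilde Z$ for the result of substituting copies of $\tilde X$ in the same formula. All summands below are independent.

\begin{lemma}\label{lem:formula}
If two walks in $\R$ have the same sign law, then $\P(\xi+Z>0)=\P(\tilde\xi+\tilde Z>0)$ for every derived variable $Z$.
\end{lemma}

\begin{proof}
For a finite set $A$ of indices, let $z_A=\sum_{j\in A}z_j$. A \emph{chain} of length $k$ is a function $\max(z_{A_1},\dots,z_{A_k})$ with $A_1\subsetneq\dots\subsetneq A_k$, where $A_1$ may be empty. If $Z$ comes from a chain, then $\P(\xi+Z>0)=\P(\max_{j} S_{|A_j|}>0)$, which the sign law determines.

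Let $\delta_v$ be the unit mass at $v$. Call a function $F$ \emph{reducible} if $\delta_{F(z)}=\sum_jc_j\delta_{F_j(z)}$ for all $z$, for finitely many real constants $c_j$ and chains $F_j$ in the variables of $F$. It suffices to show that the three operations preserve reducibility.

The positive part of a chain is a chain, so the first operation does. The second does because $\delta_{\min(v,0)}=\delta_v+\delta_0-\delta_{v^+}$ and $0$ is a chain. For the third, by bilinearity of convolution, it is enough to consider the sum of two chains in disjoint variables, of lengths $k$ and $l$. We use induction on $k+l$. If $k=1$ or $l=1$, the sum is a chain. Otherwise write the chains as $z_{A_1}+F^+$ and $z_{B_1}+H^+$, where $F$ and $H$ are chains of lengths $k-1$ and $l-1$ in variables outside $A_1\cup B_1$. Checking the four combinations of signs gives Baxter's identity
\[
\delta_{F^++H^+}=\delta_{(F+H^+)^+}+\delta_{(F^++H)^+}-\delta_{(F+H)^+}.
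\]
The sums $F+H^+$, $F^++H$ and $F+H$ are reducible by induction, and hence so is $F^++H^+$. Finally, adding $z_{A_1\cup B_1}$ to a chain in the remaining variables gives a chain.
\end{proof}

We need two classical facts. Let $Y$ be thin-tailed and take both signs, and let $Y_n$ be the sum of $n$ copies of $Y$. The function $\Lambda_Y(\lambda)=\log\E e^{\lambda Y}$ has a unique minimizer $\sigma$. Put $\rho=e^{\Lambda_Y(\sigma)}$.

First, for any independent thin-tailed $\zeta$,
\begin{equation}\label{eq:cramer}
\lim_{n\to\infty}\frac1n\log\P(\zeta+Y_n>0)=
\begin{cases}\min\Lambda_Y<0&\text{if }\E Y<0,\\ 0&\text{if }\E Y\geq0.\end{cases}
\end{equation}
In the first case, the upper bound is Chernoff's, and the lower bound follows from Cram\'er's theorem \citep[Theorem 2.2.3]{DZ} for $\P(Y_n>\varepsilon n)$ as $\varepsilon\downarrow0$. The second case follows from the central limit theorem.

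Second, suppose either that $Y$ is \emph{nonlattice}, meaning that it is not supported on an arithmetic progression, or that it has an atom at $0$. Let $G$ be the closed group generated by its support. Let $m$ be Lebesgue measure if $G=\R$, and $h$ times counting measure if $G=h\Z$. There is a constant $c>0$, depending only on the law of $Y$, such that
\begin{equation}\label{eq:llt}
\sqrt n\,\rho^{-n}\,\E f(Y_n)\longrightarrow c\int_G f(v)e^{-\sigma v}\,m(dv)
\end{equation}
whenever $f$ is piecewise continuous and $|f(v)|e^{-\sigma v}\le Ce^{-\varepsilon|v|}$ for some $C,\varepsilon>0$. This is the local limit theorem of \citet{Gn} and \citet{Stone}, applied to the mean-zero law $\rho^{-1}e^{\sigma v}\P(Y\in dv)$. That theorem bounds the probability of every unit interval by $O(n^{-1/2})$, uniformly in its location, which permits $f$ to have unbounded support.

\begin{lemma}\label{lem:one}
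Theorem~\ref{thm:walk} holds for $d=1$.
\end{lemma}

\begin{proof}
\emph{Step 1: Laplace transforms agree after a change of variable.} Since $X$ takes both signs, the event $\{S_{t-1}>0\geq S_t\}$ has positive probability for some $t$. Condition both walks on this event and restart them at $t$. The new walks have the same sign law. Their initial positions are thin-tailed, because they are bounded in absolute value by the last step. Sums of copies of a derived variable are derived. So Lemma~\ref{lem:formula} and \eqref{eq:cramer} give, for any derived $Y$ such that $Y$ and $\tilde Y$ take both signs,
\begin{equation}\label{eq:min}
\E Y<0\quad\Longrightarrow\quad \E\tilde Y<0\ \text{ and }\ \min\Lambda_Y=\min\Lambda_{\tilde Y}.
\end{equation}

Let $U=X^+$, $D=\min(X,0)$ and $r(\lambda)=\Lambda_U'(\lambda)/|\Lambda_D'(\lambda)|$. The numerator is positive and strictly increasing, and vanishes at $-\infty$. The denominator is positive and strictly decreasing, and vanishes at $+\infty$. Thus $r$ is an increasing homeomorphism from $\R$ onto $(0,\infty)$, and $\tau:=\tilde r^{-1}\circ r$ is an increasing homeomorphism of $\R$.

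Let $\Sigma$ be the dense set of $\sigma$ for which $r(\sigma)$ is a ratio $l/k$ of positive integers. For $\sigma\in\Sigma$, let $Y^\sigma$ be the sum of $k$ copies of $U$ and $l$ copies of $D$. Then $\Lambda_{Y^\sigma}$ is minimized at $\sigma$, and $\Lambda_{\tilde Y^\sigma}$ at $\tau(\sigma)$. The variable $Y^\sigma$ has an atom at $0$, and its support contains that of $X$ and generates the same closed group $G$. If $\sigma>0$, then $\E Y^\sigma<0$, so $\tau(\sigma)>0$ by \eqref{eq:min}. Hence $\tau$ is positive on $(0,\infty)$.

Fix a derived $Z$ and a positive $\sigma\in\Sigma$. For large $n$, \eqref{eq:min} applies to both $Y_n^\sigma$ and $Z+Y_n^\sigma$. Moreover,
\[
\min(\Lambda_Z+n\Lambda_{Y^\sigma})-n\min\Lambda_{Y^\sigma}\longrightarrow\Lambda_Z(\sigma).
\]
Indeed, the minimizer $\sigma_n$ of the first term tends to $\sigma$ by the first-order condition, and the left side lies between $\Lambda_Z(\sigma_n)$ and $\Lambda_Z(\sigma)$. The corresponding limit for the second walk is $\Lambda_{\tilde Z}(\tau(\sigma))$. By continuity,
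\begin{equation}\label{eq:match}
\E e^{\lambda Z}=\E e^{\tau(\lambda)\tilde Z}\qquad\text{for all $\lambda>0$ and all derived $Z$.}
\end{equation}

\emph{Step 2: The change of variable is linear.} Let $g(\lambda)=\lambda$ if $G=\R$, and $g(\lambda)=(e^{h\lambda}-1)/h$ if $G=h\Z$. In both cases, direct computation gives, for $0<\lambda<\sigma$,
\[
\int_{G\cap(0,\infty)}(e^{\lambda v}-1)e^{-\sigma v}\,m(dv)=\frac{g'(\sigma)}{g(\sigma)^2}\left(\frac1{g(\lambda)}-\frac1{g(\sigma)}\right)^{-1}.
\]
For $\sigma\in\Sigma$, \eqref{eq:llt} therefore provides constants $c_n>0$, independent of $\lambda\in(0,\sigma)$, with
\[
\E e^{\lambda (Y_n^\sigma)^+}-1\sim c_n\left(\frac1{g(\lambda)}-\frac1{g(\sigma)}\right)^{-1}.
\]
The same holds for the second walk, with $\tilde c_n$, $\tilde g$, $\tau(\lambda)$ and $\tau(\sigma)$. The two left sides are equal by \eqref{eq:match}. It follows that
\[
\frac1{\tilde g(\tau(\lambda))}=\frac a{g(\lambda)}+b\qquad\text{on }(0,\sigma)
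\]
for some $a>0$ and $b\in\R$. These intervals are nested, so $a$ and $b$ do not depend on $\sigma$. Letting $\lambda\to\infty$ shows that $b=0$. Hence $\tilde g(\tau(\lambda))=g(\lambda)/a$ for all $\lambda>0$.

Now write $\E e^{\lambda D}=\Psi(g(\lambda))$. If $G=\R$, then $\Psi$ is entire. If $G=h\Z$, then
\[
\Psi(w)=\sum_{j\geq0}\P(D=-jh)(1+hw)^{-j}.
\]
By thin tails this is holomorphic on $\mathbb C\setminus\{-1/h\}$, and the singularity is not removable since $\P(D<0)>0$. By \eqref{eq:match}, $\Psi(w)=\tilde\Psi(w/a)$ for $w>0$, so the two sides have the same singularities. Thus either $G=\tilde G=\R$, or $G=h\Z$ and $\tilde G=ah\Z$. In both cases $\tau(\lambda)=\lambda/a$. Taking $Z=X$ in \eqref{eq:match} gives $\tilde X\eqd aX$.
\smallskip

\emph{Step 3: The initial position.} Return to the original walks and rescale the second so that $\tilde X\eqd X$. For positive $\sigma\in\Sigma$,
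\[
\frac{\P(\xi+(Y_n^\sigma)^+>0)-\P(\xi>0)}{\P(Y_n^\sigma>0)}
=\frac{\P(\xi\le0,\ Y_n^\sigma>-\xi)}{\P(Y_n^\sigma>0)}\longrightarrow\E[e^{\sigma\xi};\,\xi\le0],
\]
by \eqref{eq:llt}, bounded convergence and the fact that $\xi\in G$. For negative $\sigma\in\Sigma$, in the same way,
\[
\frac{\P(\xi>0)-\P(\xi+\min(Y_n^\sigma,0)>0)}{\P(Y_n^\sigma\le0)}\longrightarrow\E[e^{\sigma\xi};\,\xi>0].
\]
By Lemma~\ref{lem:formula}, the left sides are the same for both walks. Uniqueness of Laplace transforms on each half-line gives $\tilde\xi\eqd\xi$.
\end{proof}

\subsection{Many agents}

Because Lemma~\ref{lem:one} recovers an arbitrary initial position, an agent's future choices reveal the distribution of her current belief, conditional on any observed past event. We use this to measure how her belief covaries with the choices of the others.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Suppose that the theorem holds in dimensions $1$ and $d-1$, and take two regular walks in $\R^d$ with the same sign law. The subscript $-1$ refers to coordinates $2,\dots,d$. After rescaling the second walk, we may assume that $\tilde X_1\eqd X_1$, $\tilde X_{-1}\eqd X_{-1}$ and $\tilde\xi_{-1}\eqd\xi_{-1}$.

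Let $A$ be an event of positive probability that is determined by the signs of $S_{1,0},\dots,S_{1,n}$. Conditional on $A$, the process $(S_{-1,n+t})_{t\geq0}$ is a regular walk with a rounded initial position. It has the same sign law and the same step distribution as its counterpart conditional on $\tilde A$. The scale factors given by the induction hypothesis must therefore equal one, and the two conditional initial positions have the same law. So, for all $\eta$ in a neighborhood of $0\in\R^{d-1}$ that does not depend on $n$ or $A$,
\begin{equation}\label{eq:weight}
\E[e^{\eta\cdot S_{-1,n}};A]=\E[e^{\eta\cdot \tilde S_{-1,n}};\tilde A].
\end{equation}

Consider the one-dimensional walk whose step $X^\eta$ and initial position $\xi^\eta$ have laws proportional to
\[
\E[e^{\eta\cdot X_{-1}};X_1\in\cdot\,]\qquad\text{and}\qquad\E[e^{\eta\cdot\xi_{-1}};\xi_1\in\cdot\,].
\]
For small $\eta$ it is regular. Its step has the same support as $X_1$, so its initial position is rounded. It assigns to the sign event $A$ the probability $\E[e^{\eta\cdot S_{-1,n}};A]/\E e^{\eta\cdot S_{-1,n}}$. By \eqref{eq:weight} and Lemma~\ref{lem:one}, there is $a>0$, possibly depending on $\eta$, with $\tilde X^\eta\eqd aX^\eta$ and $\tilde\xi^\eta\eqd a\xi^\eta$.

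We claim that $a=1$. By symmetry it suffices to exclude $a>1$. Let $H$, $H_\eta$ and $\tilde H_\eta$ be the upper tail functions of $X_1$, $X^\eta$ and $\tilde X^\eta$. Choose $\gamma\in(0,1)$ with $\gamma^{-2}<a$. H\"older's inequality and thin tails give a constant $C$ such that $\tilde H_\eta\le CH^\gamma$ and $H\le CH_\eta^\gamma$. Hence
\[
H_\eta(v)=\tilde H_\eta(av)\le C^{1+\gamma}H_\eta(av)^{\gamma^2}\qquad\text{for all }v.
\]
Iterating from some $v_0>0$ with $H_\eta(v_0)>0$ gives $-\log H_\eta(a^nv_0)=O(\gamma^{-2n})=o(a^n)$. This contradicts $H_\eta(v)\le e^{-v}\E e^{X^\eta}$.

So $a=1$ for all small $\eta$. The normalizing constants $\E e^{\eta\cdot X_{-1}}$ and $\E e^{\eta\cdot\xi_{-1}}$ are the same for both walks. Therefore the joint moment generating functions of $X$ and $\tilde X$ agree near the origin, as do those of $\xi$ and $\tilde\xi$.
\end{proof}

\subsection{Tastes and tails}

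The initial position mixes tastes with initial information. Only the latter depends on the state, and this is enough to separate them.

\begin{corollary}\label{cor:taste}
Among models in which $G_i=\R$ and $L_i$ is bounded, the distribution of $\overline u_i$ and the distribution of $L_i$ in each state are identified.
\end{corollary}

\begin{proof}
Let $\psi(\lambda)=\E_ye^{\lambda L_i}$, so that $\E_xe^{\lambda L_i}=\psi(\lambda+1)$. Since tastes are independent of the state and of signals,
\[
\frac{\E_xe^{\lambda\xi_i}}{\E_ye^{\lambda\xi_i}}=\frac{\psi(\lambda+1)}{\psi(\lambda)}
\]
for small $\lambda$. By Theorem~\ref{thm:main} and analyticity, the right side is identified for all real $\lambda$. So, for two models with the same choice law, $\log\psi-\log\tilde\psi$ has period one. We conclude as in the Bohr--Mollerup theorem. The derivative of this function converges as $\lambda\to\infty$, to the difference of the essential suprema of $L_i$ and $\tilde L_i$. Being periodic, the derivative is constant. The function is then affine and periodic, and it vanishes at $0$, so $\psi=\tilde\psi$. Dividing $\E_ye^{\lambda\xi_i}$ by $\psi(\lambda)$ gives the moment generating function of $\logit p_0-\logit\overline u_i$ near zero, and $p_0$ is identified.
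\end{proof}

We close the section by showing that thin tails cannot be weakened to the existence of some exponential moment.

\begin{example}\label{eg:laplace}
The first agent starts at $\xi=\frac12\log2$. Her step is $\log2$, $0$ or $-\log 2$, with probabilities $(\frac16,\frac12,\frac13)$ in state $\omega^y$ and $(\frac13,\frac12,\frac16)$ in state $\omega^x$. She chooses $x$ when her net number $k$ of upward steps is nonnegative.

The second agent has the same prior. In state $\omega^y$, her step has density $e^{-3v}$ for $v>0$ and $2e^{3v}$ for $v<0$. In state $\omega^x$, the density is $e^v$ times as large. Her initial signal is exponential with rate $3$ in state $\omega^y$ and rate $2$ in state $\omega^x$, and her threshold is such that $\xi$ equals this signal.

The two agents have the same choice law. In state $\omega^y$, put $z=(3+\lambda)/(3-\lambda)$, and let $\nu_k$ be the signed measure with $\int e^{\lambda v}\nu_k(dv)=3z^k/(3-\lambda)$ for $|\lambda|<3$. It has total mass one. By partial fractions, it is carried by $(0,\infty)$ if $k\geq0$ and by $(-\infty,0)$ if $k<0$. The second agent starts with law $\nu_0$, and her step has transform $\frac16z+\frac12+\frac13z^{-1}$. Thus the linear map $\delta_k\mapsto\nu_k$ commutes with taking a step, with restricting to either action, and with taking total mass. In state $\omega^x$, the same argument works with $z=(4+\lambda)/(4-2\lambda)$ and transforms $2z^k/(2-\lambda)$.
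\end{example}

\section{Generalizing the baseline model}

\subsection{More than two states}\label{sec:many}

We now consider one agent, states $1,\dots,K$ and actions $1,\dots,K$. Her utility $u(\text{action},\text{state})$ is fixed but unknown, and action $k$ is uniquely optimal in state $k$. She has a full-support prior, receives no initial signal, and breaks ties by a fixed rule that depends only on her belief. In state $k$ her signals are i.i.d.\ with density $f_k>0$. For all $a\neq b$, we assume that $Z_{ab}=\log(f_b/f_a)$ is thin-tailed and nonlattice.

\begin{definition}
The model is \textbf{monotone} if the $f_k$ are Lebesgue densities on an interval, $Z_{ab}$ is strictly increasing for $a<b$, and $u$ has strictly increasing differences.

It is a \textbf{generic classification model} if the signal set is finite, each $f_k$ and each $Z_{ab}$ is one-to-one on it, and no action $k$ is optimal at a belief that gives state $k$ probability zero.
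\end{definition}

Monotone models are the canonical ordered decision problems of \citet{KR}. In the second class, the conditions on signals hold for almost every experiment with three or more signals. The condition on utility holds on an open set that contains the payoff from guessing the state.

\begin{theorem}\label{thm:many}
Suppose that two models are both monotone, or are both generic classification models, and that they have the same choice law. Then:
\begin{enumerate}
\item[i.] They have the same prior and, up to a relabeling of signals, the same experiment.
\item[ii.] There is a spanning tree on the states such that, for each edge $\{a,b\}$, the belief on $\{a,b\}$ that makes the agent indifferent between $a$ and $b$ is the same in both. For monotone models, the tree joins consecutive states.
\item[iii.] For classification models, outside a Lebesgue-null set of experiments, they prescribe the same action at every belief that the agent can reach.
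\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:many}. The idea is to study late mistakes. For suitable pairs $(a,b)$, an agent who is still choosing $b$ in state $a$ after a long time has almost ruled out all other states. From then on she behaves like a two-state agent with a random initial position, and Lemma~\ref{lem:one} applies. The choice law reveals enough such pairs to connect all the states.

\subsection{Rankings}

With richer responses we can drop the special structure and recover the joint information of many agents. Suppose that the bet on state $k$ gives agent $i$ a fixed, unknown, positive payoff in that state and zero otherwise. In each period, each agent reports her ranking of the $K$ bets. Assume only that each $Z_{i,ab}$ is thin-tailed and not almost surely zero.

\begin{corollary}
The law of the reported rankings identifies the prior and, in each state, the joint distribution of all the log-likelihood ratios $Z_{i,ab}$.
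\end{corollary}

\begin{proof}
The bet on the true state is eventually ranked first, so the prior and the conditional laws are identified. Agent $i$ strictly prefers bet $b$ to bet $a$ when a walk with step $Z_{i,ab}$ is positive. Theorem~\ref{thm:walk} gives the joint law in each state up to scale factors. In state $1$, the equations $\E_1e^{Z_{i,1b}}=1$ fix the scales of $(Z_{i,1b})_b$. The law of this vector in state $1$ determines the law of every $Z_{i,ab}$ in every state, and hence all the remaining scales.
\end{proof}

\subsection{Non-Bayesian updating}

Return to two states, and consider one agent with a fixed threshold, no initial signal, and finitely many flow signals, each of positive probability in both states. On seeing $s$, she adds a score $q(s)$ to her log-odds. The score need not be the true log-likelihood ratio. We assume that $\E_xq>0>\E_yq$, so that she eventually learns the truth.

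\begin{proposition}\label{prop:bayes}
Her choice law is that of some Bayesian model if, and only if, there is $a>0$ such that $\P_x(q=v)=e^{av}\,\P_y(q=v)$ for all $v$.
\end{proposition}

\begin{proof}
$(\Leftarrow)$. She acts like a Bayesian who sees only $q(s)$ and whose initial position is $a$ times hers.

$(\Rightarrow)$. Limit choices reveal the state in both models. By Lemma~\ref{lem:one}, the Bayesian log-likelihood ratio is distributed as $a_xq$ in state $\omega^x$ and as $a_yq$ in state $\omega^y$, for some $a_x,a_y>0$. Its support is the same in both states, so $a_x=a_y=:a$. The stated equation is then the defining property of a log-likelihood ratio.
\end{proof}

Thus the only additive errors that escape detection are pooling signals and over- or under-reacting by a constant factor, as in \citet{Grether}.

\section{Applications}

\subsection{Measuring discrimination}

Suppose that the researcher knows the choice law separately for two groups of workers or defendants. Theorem~\ref{thm:main} gives each group's base rate and the quality of each evaluator's information about each group. These are the two classical sources of statistical discrimination. Under the conditions of Corollary~\ref{cor:taste}, she also learns each evaluator's distribution of thresholds for each group. The rank reversals of \citet{DR} suggest that at least one of two evaluators discriminates on the basis of taste. Here the researcher learns which evaluator does so, and by how much, without observing outcomes or using another evaluator as a benchmark.

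This reading assumes that priors are correct. A mistaken prior enters \eqref{eq:walk} exactly as a threshold does, and only their combined effect is identified. The conclusions about base rates and flow signals are unaffected.

\subsection{Committees}

Theorem~\ref{thm:main} makes it possible to check whether members' likelihood ratios are conditionally independent, or always favor the same state as in the co-monotone experiments of \citet{DR}. For the hypothesis of common information there is a direct test. Agents $i$ and $j$ have a \emph{cycle} in a case if they choose $(x,y)$ in one period and $(y,x)$ in another.

\begin{proposition}\label{prop:cycles}
Suppose that $(X_i,X_j)$ has the same support in both states. Then $i$ and $j$ have a cycle with probability zero if, and only if, $X_i=X_j$ almost surely.
\end{proposition}

\begin{proof}
$(\Leftarrow)$. The difference $S_{i,t}-S_{j,t}$ is constant within a case.

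$(\Rightarrow)$. Suppose that the convex cone generated by the support meets both open quadrants in which the coordinates have opposite signs. Then each of them contains a finite sum of support points. Repeating steps close to these points takes the walk, with positive probability, into one quadrant and then into the other, which is a cycle. So the cone misses one of them, say $\{v_i>0>v_j\}$. By separation, $\alpha X_i\le\beta X_j$ almost surely in both states, for some $\alpha,\beta\geq0$ that are not both zero. Both are positive, since $X_i$ and $X_j$ take both signs. Put $a=\beta/\alpha$. By \eqref{eq:norm}, $\E_ye^{aX_j}\geq1$ and $\E_xe^{-aX_j}\le1$. By strict convexity, the first inequality gives $a\geq1$ and the second gives $a\le1$. Hence $X_i\le X_j$, and \eqref{eq:norm} forces equality.
\end{proof}

Under stationarity, therefore, the no-cycle test eventually detects any private component in the flow of likelihood ratios, whatever the heterogeneity in tastes and initial information.

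\subsection{Finite data}\label{sec:finite}

Fix $B>2$. Consider the baseline models in which $p_0\in[1/B,1-1/B]$, $\E_yX_i\le-1/B$, $|X_i|\le B$, $|\xi_i|\le B$, and each $\xi_i$ has a density bounded by $B$ in each state.

\begin{corollary}
For every $\varepsilon>0$ there are $T$ and $\delta>0$ with the following property. If the laws of choices up to period $T$ in two such models are within $\delta$ in total variation, then their priors are within $\varepsilon$, and their laws of $X$ in each state are within $\varepsilon$ in the Prokhorov metric.
\end{corollary}

\begin{proof}
Otherwise, take counterexamples with $T\to\infty$ and $\delta\to0$. Along a subsequence, the priors and the conditional laws of $X$ and $\xi$ converge weakly. The bounds above, and the density relation between the two laws of each $X_i$, pass to the limit. These are all that the proof of Theorem~\ref{thm:main} uses. In the limit no $S_{i,t}$ has an atom at zero, so the probability of every finite choice history converges. The two limits thus have the same choice law but differ in the prior or in a law of $X$, a contradiction.
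\end{proof}

It follows that fitting the frequencies of the first $T$ choices, over sufficiently many independent cases, estimates the prior and the joint information to any given accuracy, uniformly over this class.

\section{Concluding remarks}

When evidence arrives in a stationary way, repeated choices from one menu reveal what agents know, how their information is related, and what they want. Three questions remain open. Our arguments use rare histories and give no rate of estimation. They require the state to be fixed within a case, and so do not cover hidden Markov states. Finally, with more than two states and only the chosen action observed, Theorem~\ref{thm:many} treats one agent at a time and does not cover every utility function or experiment.

\appendix

\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

Beliefs converge to the true state, so choices eventually reveal it. The prior and the law $\P_a$ of choices in each state $a$ are therefore identified. Let
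\[
\rho_{ab}=\min_{\theta}\int f_a^{1-\theta}f_b^{\theta}\in(0,1)
\]
be the Chernoff coefficient. It is symmetric in $a$ and $b$, and its minimizer $\theta_{ab}$ lies in $(0,1)$. Let $Q_{ab}=Q_{ba}$ have density $f_a^{1-\theta_{ab}}f_b^{\theta_{ab}}/\rho_{ab}$, so that $\E_{Q_{ab}}Z_{ab}=0$. Call the pair $(a,b)$ \emph{exposed} if:
\begin{enumerate}
\item[(E1)] only $a$ and $b$ are ever optimal at beliefs supported on $\{a,b\}$;
\item[(E2)] $\E_{Q_{ab}}Z_{ac}<0$ for all $c\notin\{a,b\}$;
\item[(E3)] every belief at which $b$ is optimal gives positive probability to $b$ or to some $c\neq a$ with $\rho_{ac}<\rho_{ab}$.
\end{enumerate}

\begin{lemma}\label{lem:exposed}
If $(a,b)$ is exposed in two models with the same choice law, then they have the same law of $Z_{ab}$ in state $a$ and the same indifference belief on $\{a,b\}$.
\end{lemma}

\begin{proof}
Work in one model under $\P_a$, and drop the subscripts from $\rho_{ab}$, $\theta_{ab}$ and $Q_{ab}$. Let $\kappa$ be the log-odds of $b$ against $a$ at the indifference belief. Let $B_t$ be the event that $b$ is chosen at $t$, and put
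\[
W_t=\log\frac{p_t(b)}{p_t(a)}-\kappa,\qquad R_t=\sum_{c\notin\{a,b\}}\frac{p_t(c)}{p_t(a)},\qquad n_t=\frac{\rho^t}{\sqrt t}.
\]
By \eqref{eq:llt}, there is $C>0$, depending only on the law of $Z_{ab}$, such that
\begin{equation}\label{eq:tail}
\P_a(W_t>w)\sim Ce^{\theta(W_0-w)}n_t\qquad\text{for every }w\in\R.
\end{equation}
We make three observations.

First, $\P_a(W_t>-N,\,R_t>\varepsilon)=o(n_t)$ for all $N,\varepsilon>0$. Indeed, by (E2) there is $\eta>0$ with $\E_Qe^{\eta Z_{ac}}<1$ for all $c\notin\{a,b\}$. The expectation of $e^{\theta W_t}(p_t(c)/p_t(a))^\eta$ is a constant times $(\rho\,\E_Qe^{\eta Z_{ac}})^t$. Markov's inequality and a union bound over $c$ give the claim.

Second, $\P_a(B_t,\,W_t\le-N)=o(n_t)$ for some $N>0$. By (E3) and compactness, there is $\delta>0$ such that on $B_t$ either $p_t(b)\geq\delta$, or $p_t(c)\geq\delta$ for some $c\ne a$ with $\rho_{ac}<\rho$. The former bounds $W_t$ from below. The latter has probability $O(\rho_{ac}^t)$ by Chernoff's bound.

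Third, by (E1) and compactness, for each $\varepsilon'>0$ there is $\varepsilon>0$ with the following property. When $R_t\le\varepsilon$, the agent chooses $b$ if $W_t\geq\varepsilon'$, and $a$ if $W_t\le-\varepsilon'$.

Hence, outside an event of probability $o(n_t)$, the events $B_t$ and $\{W_t>0\}$ differ only when $|W_t|<\varepsilon'$. By \eqref{eq:tail}, and since $\varepsilon'$ is arbitrary, their symmetric difference has probability $o(n_t)$. So
\begin{equation}\label{eq:mistake}
\P_a(B_t)\sim Ce^{\theta W_0}n_t .
\end{equation}
Moreover, conditional on $B_t$, $W_t$ converges in law to an exponential variable with rate $\theta$, and $R_t\to0$ in probability.

Later signals are independent of the past given the state. Thus, conditional on $B_t$ and for each fixed $n$, $R_{t+n}\to0$ in probability, and $(W_t,\dots,W_{t+n})$ converges in law to the first terms of a regular walk with step $Z_{ab}$ and an exponential initial position. That walk is almost surely never at zero. By the third observation, the finite-dimensional conditional laws of $(\mathbf 1_{B_{t+n}})_{n\geq0}$ converge to its sign law.

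This limit is determined by the choice law. Lemma~\ref{lem:one} gives the law of $Z_{ab}$ up to scale, and $\E_ae^{Z_{ab}}=1$ fixes the scale. Then \eqref{eq:mistake} determines $W_0$, and hence $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many} for monotone models]
We show that $(a,b)$ is exposed when $b=a+1$, again dropping the subscripts from $\theta_{ab}$ and $Q_{ab}$. By increasing differences, in both states $a$ and $b$, action $a$ is strictly better than all lower actions and $b$ is strictly better than all higher ones. This gives (E1).

The law $Q$ lies between $f_a$ and $f_b$ in the likelihood ratio order, and hence in the stochastic order. For $c>b$, it follows that $\E_QZ_{ac}=\E_QZ_{bc}\le\E_bZ_{bc}<0$. For $c<a$, the function $Z_{ac}$ is decreasing, so $\E_QZ_{ac}\le\E_aZ_{ac}<0$. This gives (E2).

At beliefs supported on $\{1,\dots,a\}$, action $a$ is strictly better than $b$. For $c>b$,
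\[
\rho_{ac}\le\int f_a^{1-\theta}f_c^\theta=\rho_{ab}\,\E_Qe^{\theta Z_{bc}}\le\rho_{ab}\,\E_be^{\theta Z_{bc}}<\rho_{ab}.
\]
This gives (E3).

Lemma~\ref{lem:exposed} now yields part ii, and the quantile function $z_a$ of $Z_{a,a+1}$ in state $a$. Let $F_k$ be the distribution function of the signal in state $k$. Since $Z_{a,a+1}$ is increasing,
\[
F_{a+1}(F_a^{-1}(v))=\int_0^ve^{z_a(w)}\,dw .
\]
Composing these maps determines $F_k\circ F_1^{-1}$ for every $k$. These are the distribution functions of the relabeled signal $F_1(s)$, which proves part i.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many} for classification models]
Here (E1) and (E3) hold for every pair, and (E2) is symmetric in $a$ and $b$. We must find a spanning tree of pairs that are exposed in both models. The argument adapts the fact that a Euclidean minimum spanning tree lies in the Gabriel graph \citep{MS}.

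Suppose that (E2) fails for $(a,b)$ at $c$. We claim that $\rho_{ac}>\rho_{ab}$ and $\rho_{bc}>\rho_{ab}$. With $Q=Q_{ab}$, the relative entropies satisfy
\[
\mathrm{KL}(Q\|f_c)\le \mathrm{KL}(Q\|f_a)=\mathrm{KL}(Q\|f_b)=-\log\rho_{ab}.
\]
By Jensen's inequality,
\[
\log\rho_{ac}\geq-(1-\theta_{ac})\,\mathrm{KL}(Q\|f_a)-\theta_{ac}\,\mathrm{KL}(Q\|f_c)\geq\log\rho_{ab}.
\]
Equality throughout would require $Q_{ac}=Q$ and $\rho_{ac}=\rho_{ab}$, that is, $\theta_{ac}Z_{ac}=\theta_{ab}Z_{ab}$. Since $\E_ae^{Z_{ac}}=\E_ae^{Z_{ab}}=1$, this would force $f_c=f_b$, which is excluded. So $\rho_{ac}>\rho_{ab}$, and $\rho_{bc}>\rho_{ab}$ by symmetry. By downward induction on $\rho_{ab}$, any pair that is not exposed is joined by a path of exposed pairs, each with a strictly larger Chernoff coefficient.

For $a<b$, give the edge $\{a,b\}$ the weight
\[
w_{ab}=\limsup_{t\to\infty}\,\P_a(b\text{ is chosen at }t)^{1/t},
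\]
which is the same in both models. Choosing $b$ requires $p_t(b)$ to be bounded away from zero, so $w_{ab}\le\rho_{ab}$ by Chernoff's bound. By \eqref{eq:mistake}, equality holds for exposed pairs. A pair that is not exposed is therefore the strictly lightest edge of some circuit, and belongs to no maximum-weight spanning tree. So every edge of such a tree is exposed in both models. Lemma~\ref{lem:exposed} gives part ii.

For an edge $\{a,b\}$ of this tree, $Z_{ab}$ is one-to-one, so its law in state $a$ determines the set of pairs $(f_a(s),f_b(s))$. Label each signal by its probability $f_1(s)$. Since every $f_a$ is one-to-one, knowing $f_a$ as a function of the label determines $f_b$ as a function of the label. Moving along the tree proves part i.

For part iii, the belief at $t$ depends only on the vector $n$ of signal counts. The probability in state $1$ of choosing $k$ at $t$ is
\[
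\sum_{n:\,\sum_sn_s=t}\frac{t!}{\prod_sn_s!}\,\mathbf 1\{k\text{ is chosen at }n\}\prod_sf_1(s)^{n_s}.
\]
If the two models prescribed different actions at some $n$, then a nonzero homogeneous polynomial with integer coefficients would vanish at $f_1$. There are countably many such polynomials, and each vanishes on a null subset of the simplex.
\end{proof}

\end{document}
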